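# Temperature-independent violation of a motional-state Bell inequality with twin beams from a phase-fluctuating quasi-condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Bell tests with atomic twin beams emitted by a 1D quasi-condensate. For this source, the short-time theory of Lewis-Swan and Kheruntsyan [Phys. Rev. A **101**, 043615 (2020)] predicts that heating destroys the violation. We show that this limitation disappears when pairs are emitted into two equivalent transverse channels. In an undepleted-pump model with linearized dispersion, treated to all orders in the coupling, click detectors give a CHSH parameter $S>2.25$ without post-selection. The same settings work for every temperature and every distribution of the pump phase. Parity detection gives an explicit temperature-independent violation at any gain. For the fully interacting gas in a cylindrical guide, we prove that the parity test violates the inequality at almost every time and at every longitudinal temperature, and we bound the violation sharply by the kurtosis of the local angular momentum. Conversely, a pair emitted into a single channel approaches a separable state as the source loses coherence.

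## I. Introduction

Atom pairs scattered from degenerate Bose gases have brought Bell tests to the motional states of massive particles. The Rarity-Tapster scheme proposed for colliding condensates [2] has been developed experimentally [3,4] and recently gave $S=2.52\pm0.17$ [5]. That test uses coincidences in selected momentum bins at low mode occupation.

Waveguide sources are attractive because they emit into narrow beams [6]. However, they are quasi-condensates, with thermal phase fluctuations [7] that broaden the pair correlations [1,8]. Lewis-Swan and Kheruntsyan [1] analyzed the consequences with a short-time expansion and positive-$P$ simulations. At fixed emission time, their Bell parameter falls as $1/T$ at high temperature. A violation then requires a colder source or a shorter pulse.

Several earlier ideas suggest a way around this. A double waveguide emits pairs in a Bell state of the two guides [9,10], and post-selected polarization correlations of photons survive an incoherent pump [11]. Neither observation controls multi-pair emission, where the pump phase changes the mode occupations from shot to shot. Multi-pair Bell tests have been analyzed for prescribed states, with click detectors [12] and with parity measurements [13–16]. Symmetry is also known to protect the entanglement of highly mixed states [17,18], but mixed entangled states need not violate a Bell inequality.

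Here, we prove lower bounds on the violation that hold uniformly in the source temperature. They include all multi-pair events and, for click and parity detection, discard no runs. Two ingredients produce them. A trace identity constrains the mode occupations whatever the pump phase, and a transverse reflection symmetry fixes the parity correlations even with depletion and collisions. To our knowledge, no such bounds were available for a phase-fluctuating source. They require a second transverse channel, and we show why a single channel cannot provide them.

Section II defines the model, and Sec. III treats pair production to all orders. Section IV contains the Bell tests, and Sec. V concludes. Longer derivations are given in the Appendices.

## II. Model

### A. Pair production process

We consider bosons in a guide along $x$, with Hamiltonian

$$
\hat H=\sum_i\Big[\frac{\hat{\mathbf p}_i^2}{2m}+V_\parallel(x_i)+V_\perp(y_i,z_i)\Big]+\sum_{i<j}U(|\mathbf r_i-\mathbf r_j|). \tag{1}
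$$

The source occupies an excited transverse mode $u$. Collisions transfer pairs to a lower level and release an energy $\hbar\omega$ per atom.

Unlike in Ref. [1], we take the lower level to be a doublet, whose modes $u_1,u_2$ we call channels. One example is the symmetric double guide of Ref. [10], with tunneling and overlap neglected. Another is a cylindrical guide, with $u$ the first radial excitation and $u_{1,2}$ the dipole modes. In both cases the source couples equally to $u_1^2$ and $u_2^2$, and not to $u_1u_2$.

For short-range interactions and an undepleted source $\psi_p$, each channel $\nu=1,2$ obeys

$$
i\partial_t\hat\psi_\nu=\Big[-\frac{\hbar\,\partial_x^2}{2m}-\omega+\epsilon(x,t)\Big]\hat\psi_\nu+i g(x,t)\,\hat\psi_\nu^\dagger , \tag{2}
$$

where $g\propto\psi_p^2$, and $\epsilon$ collects the trap and mean-field potentials. With $\epsilon=0$ and static $g$, this is the equation that Ref. [1] expands at short times.

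We write $\hat\psi_\nu=\hat a_\nu e^{ik_0x}+\hat b_\nu e^{-ik_0x}$, with $k_0=\sqrt{2m\omega/\hbar}$ and $v=\hbar k_0/m$. Linearizing the dispersion about $\pm k_0$ gives

$$
(\partial_t+v\partial_x)\hat a_\nu=g\,\hat b_\nu^\dagger,\qquad
(\partial_t-v\partial_x)\hat b_\nu^\dagger=g^*\hat a_\nu . \tag{3}
$$

The potential $\epsilon$ has been removed by rephasing each field along its direction of travel. This changes only the phase of $g$ and affects no atom count. Both fields start in the vacuum.

Equation (3) is the slowly varying envelope approximation. It is appropriate when $k_0$ is large compared with $1/vt$, $|g|/v$ and the inverse coherence length. We make no further approximation within this model, and we return to Eq. (1) in Sec. IV E.

### B. Correlation functions

Alice receives the right-moving beam and Bob the left-moving beam. Alice mixes her channels into the ports $\cos\alpha\,\hat a_1+\sin\alpha\,\hat a_2$ and $-\sin\alpha\,\hat a_1+\cos\alpha\,\hat a_2$. Bob does the same with angle $\beta$. Their detectors integrate over all longitudinal modes.

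Each correlation coefficient below is an even function $E(\alpha-\beta)$. With $\alpha\in\{0,2\theta\}$ and $\beta\in\{\theta,3\theta\}$, the CHSH parameter [19] is

$$
S=3E(\theta)-E(3\theta). \tag{4}
$$

For outcomes $\pm1$, local hidden-variable theories obey $S\le2$.

### C. Quasi-condensate source

Most of our results allow $g$ to be any random continuous function that vanishes outside a finite interval in $x$. We write $\gamma_0$ for a bound on $|g|$ and call $r=\gamma_0t$ the gain.

Where a specific *thermal model* is needed, we set $g=\gamma(x)e^{2i\phi(x,t)}$. Here $\gamma\ge0$ is a fixed Lipschitz profile, such as the Thomas-Fermi parabola, and

$$
2\phi(x,t)=B_+(x-ct)+B_-(x+ct). \tag{5}
$$

The $B_\pm$ are independent Brownian motions whose increments over a distance $d$ have variance $2d/l_T$, where $l_T=\hbar^2\rho_0/mk_BT$ and $\rho_0$ is the peak density. They describe thermal phonons with sound speed $0\le c\le v$. Setting $c=0$ recovers the frozen phase of the analytic model in Ref. [1].

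A central quantity is the number of pairs per channel given by first-order perturbation theory,

$$
N_1=\frac1{2v}\int_0^t\!ds\int\!dx\,|g(x,s)|^2 . \tag{6}
$$

It does not involve the phase. In the thermal model, $N_1=\gamma_0^2\ell t/2v$, where $\ell=\int\gamma^2dx/\gamma_0^2$ is the effective source length. Unless stated otherwise, $N_1$ is the same in every run.

## III. All-orders analytic treatment of pair production

### A. Mode occupations of the twin beams

Fix one realization of $g$. With free propagation removed, the solution of Eq. (3) has the form

$$
\hat a_\nu(t)=(1+K)\,\hat a_\nu(0)+J\,\hat b_\nu^\dagger(0), \tag{7}
$$

where the integral operators $K$ and $J$ are the same for both channels. Let $n_j$ be the eigenvalues of $JJ^\dagger$, and set $\lambda_j^2=n_j/(1+n_j)$. The Bloch-Messiah decomposition [20] gives the state

$$
|\Psi\rangle=\prod_j(1-\lambda_j^2)\exp\!\big[\lambda_j(\hat a^\dagger_{j1}\hat b^\dagger_{j1}+\hat a^\dagger_{j2}\hat b^\dagger_{j2})\big]|0\rangle . \tag{8}
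$$

Both the longitudinal modes and their occupations depend on the pump phase. Nevertheless, for every realization and every gain,

$$
\sum_j\ln(1+n_j)=N_1 . \tag{9}
$$

This identity is a finite-time counterpart of the trace formulas of the Zakharov-Shabat problem [21]. We derive it in Appendix A by triangular factorization [22].

Physically, Eq. (9) says that a channel stays empty with probability exactly $e^{-N_1}$. The right-mover that is farthest to the right never meets a left-mover with which to be reabsorbed, so the vacuum cannot be restored once it has decayed.

### B. Atom-atom correlations

For one realization, each beam has $N=\sum_jn_j$ atoms per channel on average. The total weight of the back-to-back correlation is $\Lambda=\sum_jn_j(1+n_j)$. We use $n/(1+n)\le\ln(1+n)\le n$ in Eq. (9), together with the Cauchy-Schwarz inequality, to obtain

$$
N_1\le N\le\Lambda,\qquad N^2\le\Lambda\sum_j\frac{n_j}{1+n_j}\le N_1\Lambda . \tag{10}
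$$

Reference [1] found that the population and the area of the back-to-back peak are independent of temperature at lowest order. Equation (10) shows that these lowest-order values are lower bounds at all orders, for any phase noise.

## IV. Applications to tests of Bell's inequality

### A. Single-channel source

We first consider the single-channel geometry of Ref. [1]. Let $\hat\rho_2$ be the state of an emitted pair at lowest order in $g$, averaged over the thermal model with $c>0$. For fixed $\gamma(x)$ and $t$, Appendix B constructs a separable state $\hat\sigma$ with

$$
\|\hat\rho_2-\hat\sigma\|_1=O\big(l_T^{1/3}\big)\qquad(l_T\to0). \tag{11}
$$

Every CHSH test on the pair therefore has $S\le2+O(l_T^{1/3})$. Local filtering can enlarge this distance only in inverse proportion to the fraction of pairs retained.

The loss of violation found in Ref. [1] thus cannot be cured by another interferometer that keeps a fixed fraction of the pairs. An incoherent pump has a similar effect on the position-momentum entanglement of photons [23].

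### B. Intensity correlations

We now turn to two channels, starting with the type of correlation coefficient used in Refs. [1,2]. It is the difference between equal-port and opposite-port population correlations, divided by their sum.

In the state (8), Wick's theorem gives $N^2+\Lambda\cos^2\theta$ for equal ports and $N^2+\Lambda\sin^2\theta$ for opposite ports. We apply the theorem only at fixed $g$ and average afterwards, denoting this average by a bar. Then

$$
E(\theta)=\frac{\overline\Lambda}{\overline\Lambda+2\overline{N^2}}\cos2\theta . \tag{12}
$$

At $\theta=\pi/8$, Eq. (10) yields

$$
S\ge\frac{2\sqrt2}{1+2N_1}. \tag{13}
$$

This replaces the $1/T$ decay by a temperature-independent bound, which exceeds $2$ for $N_1<0.207$. Uniform losses do not affect it. As in Refs. [1,2], reading this coefficient as a Bell test requires a fair-sampling type of assumption. The tests that follow do not.

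### C. Click detection

Each observer now monitors only the first port, recording $+1$ if it is empty and $-1$ otherwise. Put $s=\sin^2\theta$ and $k=(3-4s)^2$, so that $\sin^23\theta=ks$. For one realization, Appendix C gives

$$
S=2+4e^{-N_1}\Big[\frac{3}{\prod_j(1+sn_j)}-\frac1{\prod_j(1+ksn_j)}-2\Big]. \tag{14}
$$

Equation (9) restricts both products, however many modes are occupied. For $s\le1/4$, it leads to

$$
S\ge2+4e^{-N_1}\min\Big\{h\big(e^{sN_1}-1\big),\;h\big(s(e^{N_1}-1)\big)\Big\},
\qquad
h(y)=\frac{y\,(k-3-2ky)}{(1+y)(1+ky)} . \tag{15}
$$

The right-hand side contains no information about the phase, so the bound survives any average over it.

Choose $s=1/12$ and $N_1=\ln2$, for which each detector clicks in half of the runs. Then $k=64/9$, $h(2^{1/12}-1)=0.1288\ldots$ and $h(1/12)=0.1413\ldots$. Hence

$$
\boxed{\,S>2.257\quad\text{for every temperature and every distribution of the pump phase.}\,} \tag{16}
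$$

Equation (16) is our main result. For comparison, Ref. [12] found a maximum of about $2.35$ for click detectors with a noiseless pump, after optimizing the source and the settings. Arbitrary phase noise therefore costs less than $0.1$ relative to that value.

The result tolerates other imperfections. With $s=1/12$, the bound (15) exceeds $2$ throughout $0<N_1<1.49$, so density fluctuations within this range preserve the violation. At $N_1=\ln2$, detectors of efficiency $\eta$ give $S>2.257-8(2^{1-\eta}-1)$, which is a violation for $\eta\ge0.96$. For any $\eta>2(\sqrt2-1)\approx0.83$, the familiar threshold for a Bell pair [24], there is a violation at small enough $N_1$. The required $N_1$ and the guaranteed margin are again independent of temperature (Appendix C).

### D. Parity detection

Click detectors saturate in bright beams, so for these we use parity, following Refs. [13–16]. Let $\hat R_A(\alpha)$ be $+1$ or $-1$ according to whether Alice's second port contains an even or odd number of atoms. This operator reflects all her atoms about the axis at angle $\alpha$ in the channel plane.

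Two reflections make a rotation, so $\hat R_A(\alpha)\hat R_A(\beta)=e^{-2i(\alpha-\beta)\hat L_A}$. The generator $\hat L_A$ has integer eigenvalues. In a cylindrical guide it is the axial angular momentum of Alice's atoms, in units of $\hbar$.

Call a state *invariant* if it is a mixture of vectors obeying $\hat R_A(\beta)\hat R_B(\beta)|\Psi\rangle=|\Psi\rangle$ for all $\beta$. The state (8) is invariant for every $g$. On such vectors $\hat R_B(\beta)$ acts as $\hat R_A(\beta)$. Since $E$ is real,

$$
E(\theta)=\langle\cos2\theta\hat L_A\rangle . \tag{17}
$$

Suppose that $0<\langle\hat L_A^4\rangle<\infty$, and choose $\theta=(\pi/8)\big(\langle\hat L_A^2\rangle/\langle\hat L_A^4\rangle\big)^{1/2}$. Appendix D shows that every such invariant state satisfies

$$
S\ge2+\frac{2(\sqrt2-1)}{\kappa},\qquad\kappa=\frac{\langle\hat L_A^4\rangle}{\langle\hat L_A^2\rangle^2}. \tag{18}
$$

This bound is optimal for every $\kappa\ge1$. A mixture of one Bell pair, with weight $1/\kappa$, and the vacuum has kurtosis $\kappa$. By convexity, no measurements on that state exceed the right-hand side.

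In the thermal model, regions that are far apart see independent phase increments. This limits the kurtosis uniformly in $l_T$ and gives (Appendix D)

$$
S\ge2+\frac{2(\sqrt2-1)}{3+\dfrac1{2N_1}+\dfrac{24\,vt}{\ell}\cosh^4r}. \tag{19}
$$

Thus there is a temperature-independent margin at every gain. The angle $\theta$ must be calibrated from the moments of $\hat L_A$, and ideal counting is assumed.

For a long source at fixed gain, the bound tends to $2.276$. As an illustration, take $v=4\,\mu\mathrm m/\mathrm{ms}$, $\gamma_0=2\,\mathrm{ms}^{-1}$ and $\ell=20\,\mu\mathrm m$, which are close to the values for Ref. [6]. Equation (19) then gives $S>2.16$ at $t=0.25$ ms and $S>2.04$ at $t=0.5$ ms.

The state itself supports a larger violation. Replacing the beam-splitter rotations $e^{-i\alpha\hat L}$ by the nonlinear local operations $e^{-i\alpha\,\mathrm{sgn}\hat L}$ gives

$$
S\ge2\sqrt2-\frac{2(\sqrt2-1)}{\sqrt{1+4N_1}} \tag{20}
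$$

for any phase distribution (Appendix D). This approaches the quantum maximum for bright beams, although we do not propose an implementation of these operations.

### E. Fully interacting gas

Equations (17) and (18) rely only on symmetry, so they extend to Eq. (1) in a cylindrical guide. Alice takes the atoms with $x>0$ and Bob those with $x<0$. Each measures the reflection of their atoms in a plane containing the guide axis. Equivalently, each records the parity of the number of atoms in transverse modes that are odd under this reflection.

Initially, all atoms occupy one axially symmetric transverse mode $u$, and the longitudinal state $\hat\rho_\parallel$ is arbitrary. This state is invariant, and $\hat H$ commutes with every joint reflection. Equation (17) therefore holds at all times, with depletion, secondary collisions and the exact dispersion included. So does Eq. (18), whenever its moment condition is met.

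To show that a violation actually develops, we make three assumptions:

1. The interaction $U$ is continuous, has finite range and is not identically zero.
2. The trap is continuous, with $V_\parallel\ge0$ and $V_\perp\ge m\Omega^2(y^2+z^2)/2$ for some $\Omega>0$.
3. There are at least two atoms and $\langle\hat H^2\rangle<\infty$. The initial mixture contains, with nonzero weight, a wave function that is nonzero almost everywhere.

The last condition holds at any temperature if $u$ is a transverse eigenmode and $\hat\rho_\parallel$ is the Gibbs state of a harmonically trapped 1D gas with bounded interactions. That state contains the nodeless ground state.

Under these assumptions, Appendix E proves that *for almost every $t$, the parity test gives $S>2$ for all sufficiently small $\theta>0$.*

## V. Conclusion

The temperature limit on the Bell test of Ref. [1] comes from placing the entanglement in the longitudinal motion, on which the pump phase acts. With two equivalent transverse channels, the violation has a margin that no source temperature can remove. Equations (13), (16) and (19) establish this for intensity, click and parity measurements, to all orders in the coupling.

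These uniform margins are derived for Eq. (3), and we have not estimated corrections from depletion or dispersion curvature. For the full Hamiltonian, we have proved a violation and the bound (18), but not a temperature-independent bound on $\kappa$. Throughout, the temperature is that of the longitudinal motion. Thermal population of the doublet and asymmetry between the channels remain sources of error, and the tests without post-selection need efficient detectors.

## Appendix A: Derivation of the trace identity

Define the co-moving fields $\tilde a(x)=\hat a(x+vt)$ and $\tilde b(y)=\hat b(y-vt)$. Equation (3) becomes $\partial_t\tilde a=G\tilde b^\dagger$ and $\partial_t\tilde b^\dagger=G^\dagger\tilde a$, where

$$
[G(s)f](x)=g(x+vs,s)\,f(x+2vs),\qquad\|G\|\le\gamma_0 .
$$

Iteration gives $J=F_1+F_3+\cdots$ and $K=F_2+F_4+\cdots$. Here $F_p$ is the integral of $G(s_1)G^\dagger(s_2)G(s_3)\cdots$ over $t>s_1>\dots>s_p>0$. In particular, $\|J\|\le\sinh r$.

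The kernel of $F_p$ is

$$
F_p(x,x+2v\tau)=\frac1{2v}\int d^ps\;\delta(\tau-s_1+s_2-s_3+\cdots)\,g(z_1,s_1)\,g^*(z_2,s_2)\cdots , \tag{A1}
$$

with $z_1=x+vs_1$ and $z_{i+1}=z_i+(-1)^{i+1}v(s_i-s_{i+1})$.

The times $s_i$ divide $[0,t]$ into $p+1$ gaps. The delta function requires alternate gaps to add up to $\tau$, and the remaining ones to $t-\tau$. The kernel therefore vanishes unless $0\le\tau\le t$. Integrating over the two resulting simplices gives

$$
|F_{2j+1}|\le\frac{\gamma_0^{2j+1}\tau^j(t-\tau)^j}{2v\,(j!)^2},\qquad
|F_{2j}|\le\frac{\gamma_0^{2j}\tau^{j-1}(t-\tau)^j}{2v\,(j-1)!\,j!}. \tag{A2}
$$

Both series converge uniformly. Their sums are compactly supported and continuous on the closed strip $0\le\tau\le t$. Hence $J$ and $K$ are Hilbert-Schmidt operators, and $JJ^\dagger$ and $KK^\dagger$ have continuous kernels. Summing the first bound also gives

$$
|J(x,y)|\le\frac{\gamma_0}{2v}I_0(r)\le\frac{\gamma_0}{2v}\cosh r . \tag{A3}
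$$

As $\tau\to0^+$, only $F_2$ contributes to $K$, so

$$
K(x,x+0)=\frac1{2v}\int_0^t|g(x+vs,s)|^2ds . \tag{A4}
$$

Preservation of the commutation relations means that

$$
(1+K)(1+K^\dagger)=1+JJ^\dagger . \tag{A5}
$$

For $y>x$, the kernel of $K^\dagger$ vanishes, and Eq. (A5) reads $(JJ^\dagger-KK^\dagger)(x,y)=K(x,y)$. Letting $y\to x$ and integrating Eq. (A4) over $x$, we find

$$
\mathrm{Tr}\,JJ^\dagger-\mathrm{Tr}\,KK^\dagger=N_1 . \tag{A6}
$$

We now use three standard properties of the regularized determinant [25]:

- For Hilbert-Schmidt $A$ and $B$, $\det_2[(1+A)(1+B)]=\det_2(1+A)\det_2(1+B)\,e^{-\mathrm{Tr}AB}$.
- For trace-class $A$, $\det_2(1+A)=\det(1+A)\,e^{-\mathrm{Tr}A}$.
- If the Hilbert-Schmidt operator $A$ has no nonzero eigenvalue, $\det_2(1+A)=1$.

The operator $K$ is a Volterra operator with a bounded kernel on a finite interval, so the last property applies to $K$ and $K^\dagger$. Equation (A5) then gives $\ln\det(1+JJ^\dagger)=\mathrm{Tr}\,JJ^\dagger-\mathrm{Tr}\,KK^\dagger$. Together with Eq. (A6), this proves Eq. (9).

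## Appendix B: Separability for a single channel

At lowest order, the pair amplitude is $F_1(x,y)=g(X,s)/2v$, where $X=(x+y)/2$ and $s=(y-x)/2v\in[0,t]$. Write $\zeta=(x,y)$ and $f=|F_1|/\sqrt{N_1}$. Averaging over Eq. (5) gives

$$
\rho_2(\zeta,\zeta')=f(\zeta)f(\zeta')\exp\Big[-\frac{|\Delta X-c\Delta s|+|\Delta X+c\Delta s|}{l_T}\Big]. \tag{B1}
$$

For $c>0$, the exponential is the Fourier transform of a probability density $p(\mathbf q)=l_T^2\,p_1(l_T\mathbf q)$. Here $p_1$ is a product of two Lorentzians in linearly independent combinations of the components of $\mathbf q$, so $\|\nabla p\|_1=O(l_T)$.

Thus $\hat\rho_2=\mathcal E_p(|f\rangle\langle f|)$, where $\mathcal E_p$ applies the momentum kick $e^{i\mathbf q\cdot\zeta}$ with density $p$. This channel is a mixture of local unitaries.

Let $w$ be a normalized real Gaussian of width $d$ in both $x$ and $y$, and put $w_\xi(\zeta)=w(\zeta-\xi)$. Define

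$$
\hat\rho'=\mathcal E_p\Big(\int d^2\xi\,|fw_\xi\rangle\langle fw_\xi|\Big),\qquad
\hat\sigma=\mathcal E_p\Big(\int d^2\xi\,f(\xi)^2|w_\xi\rangle\langle w_\xi|\Big).
$$

Each $w_\xi$ is a product function, so $\hat\sigma$ is separable.

The kernel of $\hat\rho'$ is Eq. (B1) multiplied by the autocorrelation of $w$. Equivalently, $p$ is replaced by its convolution with the momentum density $|\tilde w|^2$. Therefore

$$
\|\hat\rho_2-\hat\rho'\|_1\le\big\|p-p*|\tilde w|^2\big\|_1=O(l_T/d).
$$

Next, we use $\big\||a\rangle\langle a|-|b\rangle\langle b|\big\|_1\le(\|a\|+\|b\|)\|a-b\|$ and the Cauchy-Schwarz inequality to obtain

$$
\|\hat\rho'-\hat\sigma\|_1\le2\Big[\int d^2\xi\,w(\xi)^2\,\|f-f(\cdot-\xi)\|^2\Big]^{1/2}=O(d^{1/2}).
$$

The last step holds because $f$ is bounded and of bounded variation, which makes the squared norm $O(|\xi|)$. Taking $d\propto l_T^{2/3}$ proves Eq. (11).

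## Appendix C: CHSH parameter for click detection

By Eq. (9), either monitored port is empty with probability $P_0=\prod_j(1+n_j)^{-1}=e^{-N_1}$.

Projecting both monitored ports of mode $j$ onto the vacuum leaves $(1-\lambda_j^2)\exp(\lambda_j\cos\theta\,\hat a_\perp^\dagger\hat b_\perp^\dagger)|0\rangle$, where $\perp$ labels the other ports. The squared norm of this vector is $[(1+n_j)(1+n_j\sin^2\theta)]^{-1}$. Both ports are therefore empty with probability

$$
P_{00}(\theta)=e^{-N_1}\prod_j(1+n_j\sin^2\theta)^{-1}.
$$

Inserting $E=1-4P_0+4P_{00}$ into Eq. (4) gives Eq. (14).

Now define $Q(s)=\prod_j(1+sn_j)-1$. This power series has nonnegative coefficients, with $Q(0)=0$ and $Q(1)=e^{N_1}-1$. Consequently, $Q(s)/s$ is nondecreasing. Also, $1+sn\ge(1+n)^s$ for $0\le s\le1$. These facts give

$$
e^{sN_1}-1\le Q(s)\le s(e^{N_1}-1),\qquad Q(ks)\ge kQ(s). \tag{C1}
$$

With $y=Q(s)$, the bracket in Eq. (14) is thus at least

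$$
\frac3{1+y}-\frac1{1+ky}-2=h(y).
$$

The derivative $h'$ has the sign of $\sqrt k(1+y)-\sqrt3(1+ky)$, which decreases with $y$. The minimum of $h$ on an interval is therefore attained at an endpoint, and this proves Eq. (15). For $s=1/12$, we have $h(y)>0$ when $0<y<37/128$, which gives the stated range of $N_1$.

Losses can only turn a click into a non-click. At each detector this happens with probability

$$
\prod_j(1+\eta n_j)^{-1}-e^{-N_1}\le e^{-\eta N_1}-e^{-N_1}\equiv\varepsilon .
$$

Each $E$ changes by at most $4\varepsilon$, and $S$ by at most $16\varepsilon$. At $N_1=\ln2$, this equals $8(2^{1-\eta}-1)$.

For the threshold at small $N_1$, set $\theta=\pi/8$ and $\chi=1-e^{-N_1}$. The measurements are block diagonal in the number of pairs, so the sectors can be treated separately.

- The vacuum has probability $(1-\chi)^2$ and gives $S=2$.
- One pair occurs with probability $2(1-\chi)^2\sum_j\lambda_j^2\ge2\chi(1-\chi)^2$, because $\sum_j\lambda_j^2\ge1-\prod_j(1-\lambda_j^2)=\chi$. It is a Bell pair in the channel index and gives $S_1=2\sqrt2\eta^2+2(1-\eta)^2$.
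- The remaining sectors have total probability at most $3\chi^2$ and give $S\ge-2\sqrt2$.

For $\eta>2(\sqrt2-1)$ we have $S_1>2$, and so

$$
S-2\ge2\chi(1-\chi)^2(S_1-2)-6(1+\sqrt2)\chi^2 . \tag{C2}
$$

This is positive for small $\chi$ and does not depend on the phase.

## Appendix D: CHSH parameter for parity detection

*Proof of Eq. (18).* Let $z=(4y/\pi)^2$. We first show that

$$
|\cos y-2^{-1/2}|\le(1-2^{-1/2})\,|1-z| . \tag{D1}
$$

The function $\cos\sqrt\xi$ is convex and decreasing on $0\le\xi\le\pi^2$. Among its chords with one end at $\xi=\pi^2/16$, the steepest therefore has its other end at $\xi=0$. This proves Eq. (D1) for $|y|\le\pi$. For $|y|>\pi$, the right-hand side exceeds $4$, so the inequality is immediate.

Combining Eq. (D1) with the factorization

$$
2\sqrt2-3\cos y+\cos3y=4(\cos y-2^{-1/2})^2(\cos y+\sqrt2)
$$

and with $\cos y\le1$, we obtain

$$
3\cos y-\cos3y\ge2+2(\sqrt2-1)(2z-z^2). \tag{D2}
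$$

Set $y=2\theta\hat L_A$ and take the expectation value. At the stated angle, $\langle2z-z^2\rangle=1/\kappa$, which proves Eq. (18).

*Proof of Eq. (19).* In the circular channel basis, the pair operator in Eq. (8) is $\hat a_{j+}^\dagger\hat b_{j-}^\dagger+\hat a_{j-}^\dagger\hat b_{j+}^\dagger$. For fixed $g$, therefore, $\hat L_A=\sum_j(\hat n_{j+}-\hat n_{j-})$ is built from independent geometric variables with means $n_j$.

Their second and fourth cumulants are $m_j=n_j(1+n_j)$ and $m_j(1+6m_j)$. It follows that $\langle\hat L_A^2\rangle=2\Lambda$ and $\langle\hat L_A^4\rangle=12\Lambda^2+2\Lambda+12\sum_jm_j^2$. After averaging over the pump,

$$
\kappa=3+\frac1{2\overline\Lambda}+\frac{3\big(\mathrm{Var}\,\Lambda+\overline{\sum_jm_j^2}\big)}{\overline\Lambda^{\,2}} . \tag{D3}
$$

Since $\|J\|\le\sinh r$, we have $m_j\le r^2\cosh^4r$. Hence $\sum_jm_j^2\le\Lambda\,r^2\cosh^4r$.

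To bound the variance, write $\Lambda=\int\mu(x)\,dx$, where $\mu(x)$ is the diagonal of the kernel of $J(1+J^\dagger J)J^\dagger$. Equation (A3) and $\|1+J^\dagger J\|\le\cosh^2r$ give

$$
0\le\mu(x)\le\mu_*\equiv\frac{\gamma_0^2t}{2v}\cosh^4r .
$$

In Eq. (A1), every argument $z_i\mp cs_i$ lies in $[x,x+2vt]$, because $c\le v$. The kernel $JJ^\dagger(x,x')$ vanishes for $|x-x'|>2vt$, and each of its terms contains equally many factors $g$ and $g^*$. Thus $\mu(x)$ depends only on the increments of $B_\pm$ within $[x-2vt,x+4vt]$.

With $D=6vt$, the variables $\mu(x+nD)$ for integer $n$ are therefore independent. Writing $\Lambda=\int_0^Ddx\sum_n\mu(x+nD)$ and using the Cauchy-Schwarz inequality, we find

$$
\mathrm{Var}\,\Lambda\le D\int\mathrm{Var}\,\mu(x)\,dx\le D\mu_*\overline\Lambda=3\,\overline\Lambda\,r^2\cosh^4r .
$$

Finally, $\overline\Lambda\ge N_1$ and $r^2/N_1=2vt/\ell$. Equation (D3) then gives $\kappa\le3+1/(2N_1)+24(vt/\ell)\cosh^4r$, which proves Eq. (19).

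*Proof of Eq. (20).* Reflections reverse the sign of $\hat L$, so $e^{-2i\alpha\,\mathrm{sgn}\hat L_A}\hat R_A(0)$ is an observable with values $\pm1$. Invariant vectors obey $\hat L_B|\Psi\rangle=-\hat L_A|\Psi\rangle$. Bob's corresponding observable thus acts on them as Alice's does, and Eq. (17) holds with $\hat L_A$ replaced by $\mathrm{sgn}\,\hat L_A$.

At $\theta=\pi/8$, this gives $S=2\sqrt2-2(\sqrt2-1)p_0$, where $p_0$ is the probability that $L_A=0$. The characteristic function of the geometric variables yields, for every $g$,

$$
p_0=\int_0^\pi\frac{d\theta}\pi\prod_j\frac1{1+4m_j\sin^2\theta}\le\int_0^\pi\frac{d\theta/\pi}{1+4N_1\sin^2\theta}=\frac1{\sqrt{1+4N_1}} .
$$

## Appendix E: Violation in the interacting gas

Write Eq. (1) as $\hat H_0+\hat H_{\rm int}$. The interaction $\hat H_{\rm int}$ is bounded, because the atom number is fixed and $U$ is bounded. Let $\hat l_i$ be the axial angular momentum of atom $i$, in units of $\hbar$.

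Comparison with a harmonic guide in each angular momentum sector gives $\hbar\Omega\sum_i|\hat l_i|\le\hat H_0$, and the two sides commute. Since $|\hat L_A|\le\sum_i|\hat l_i|$, with commuting operators again,

$$
(\hbar\Omega)^2\langle\hat L_A^2\rangle\le\langle\hat H_0^2\rangle\le2\langle\hat H^2\rangle+2\|\hat H_{\rm int}\|^2<\infty
$$

at all times. Dominated convergence in Eqs. (4) and (17) then shows that

$$
\lim_{\theta\to0}\frac{S-2}{\theta^2}=12\langle\hat L_A^2\rangle .
$$

It remains to prove that $\langle\hat L_A^2\rangle>0$ for almost every $t$. Let $\Psi$ be the wave function specified in assumption 3, and let $\hat\Pi$ project onto $L_A\ne0$. Suppose that $\hat\Pi e^{-i\hat Ht/\hbar}\Psi=0$ on a set of times of positive measure.

We use the analyticity argument of Ref. [26]. After a constant shift, $\hat H\ge0$. Every component of $\hat\Pi e^{-i\hat Ht/\hbar}\Psi$ is then the continuous boundary value of a bounded analytic function in the lower half-plane. If such a function vanishes on a boundary set of positive measure, it vanishes identically. Differentiating at $t=0$ therefore gives $\hat\Pi\hat H\Psi=0$.

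Every atom in $\Psi$ has $l_i=0$, and $\hat H_0$ preserves this property. Hence $\hat\Pi\hat H_{\rm int}\Psi=0$. Both $\Psi$ and $\hat H_{\rm int}\Psi$ are then unchanged when Alice's atoms alone are rotated by $\pi$ about the axis. Because $\Psi\ne0$ almost everywhere and $U$ is continuous, the interaction energy must be unchanged by this rotation in every configuration with all $x_i\neq0$.

Choose $d>0$ with $U(d)\ne0$. Place two atoms at $(\pm d/2,b,0)$, with $b$ larger than the range of $U$, and space all the others widely along the axis. The interaction energy is $U(d)$ before the rotation and zero after it. This contradiction completes the proof.

## References

[1] R. J. Lewis-Swan and K. V. Kheruntsyan, Phys. Rev. A **101**, 043615 (2020); arXiv:2002.01998.

[2] R. J. Lewis-Swan and K. V. Kheruntsyan, Phys. Rev. A **91**, 052114 (2015).

[3] K. F. Thomas *et al.*, arXiv:2206.08560.

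[4] Y. S. Athreya *et al.*, arXiv:2502.12392.

[5] Y. S. Athreya, S. Kannan, X. T. Yan, K. V. Kheruntsyan, A. G. Truscott, and S. S. Hodgman, arXiv:2609.02009.

[6] R. Bücker *et al.*, Nat. Phys. **7**, 608 (2011).

[7] D. S. Petrov, G. V. Shlyapnikov, and J. T. M. Walraven, Phys. Rev. Lett. **85**, 3745 (2000).

[8] P. Zin *et al.*, arXiv:1908.00264.

[9] M. Bonneau, W. J. Munro, K. Nemoto, and J. Schmiedmayer, Phys. Rev. A **98**, 033608 (2018).

[10] F. Borselli *et al.*, Phys. Rev. Lett. **126**, 083603 (2021); arXiv:2009.13438.

[11] C. Li, J. Upham, B. Braverman, and R. W. Boyd, arXiv:2507.05106.

[12] V. Caprara Vivoli *et al.*, Phys. Rev. A **91**, 012107 (2015); arXiv:1405.1939.

[13] A. Peres, *Quantum Theory: Concepts and Methods* (Kluwer, 1993).

[14] F. Laloë and W. J. Mullin, arXiv:0812.1592.

[15] H. S. Poh *et al.*, arXiv:1704.00969.

[16] E. Oudot, J.-D. Bancal, P. Sekatski, and N. Sangouard, arXiv:1810.05636.

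[17] A. Moharramipour, L. A. Lessa, C. Wang, T. H. Hsieh, and S. Sahu, PRX Quantum **5**, 040336 (2024).

[18] A.-R. Negari, L. A. Lessa, and S. Sahu, arXiv:2508.20166.

[19] J. F. Clauser, M. A. Horne, A. Shimony, and R. A. Holt, Phys. Rev. Lett. **23**, 880 (1969).

[20] S. L. Braunstein, Phys. Rev. A **71**, 055801 (2005).

[21] L. D. Faddeev and L. A. Takhtajan, *Hamiltonian Methods in the Theory of Solitons* (Springer, 1987).

[22] I. C. Gohberg and M. G. Krein, *Theory and Applications of Volterra Operators in Hilbert Space* (AMS, 1970).

[23] E. Giese, R. Fickler, W. Zhang, L. Chen, and R. W. Boyd, arXiv:1807.04477.

[24] A. Garg and N. D. Mermin, Phys. Rev. D **35**, 3831 (1987).

[25] B. Simon, *Trace Ideals and Their Applications*, 2nd ed. (AMS, 2005), Chap. 9.

[26] G. C. Hegerfeldt, Phys. Rev. Lett. **72**, 596 (1994).
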